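# A short proof of Ayache's theorem on random pointwise Hölder exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayache proved that multifractional Brownian motion with a rough Hurst function can have a pointwise Hölder exponent that depends on the sample path. We give a short, elementary proof of his theorem in full. It uses no wavelets and no Fourier analysis, and it constructs no measure on the exceptional set. Beyond basic measure theory and the Wiener integral, the only result quoted is Kolmogorov's continuity criterion.

## 1. The theorem

Let $W$ be a two-sided Brownian motion on a complete probability space. For $t\in\mathbb R$ and $\theta\in(0,1)$ put
$$
g(t,\theta,x)=(t-x)_+^{\theta-1/2}-(-x)_+^{\theta-1/2},\qquad B(t,\theta)=\int_{\mathbb R}g(t,\theta,x)\,dW(x),
$$
where $u_+^p=0$ for $u\le0$. We use the version of $B$ constructed in Lemma 1, which is jointly continuous and smooth in $\theta$. Any two continuous versions coincide outside a null event.

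For a continuous function $H:\mathbb R\to(0,1)$, set
$$
X(t)=B(t,H(t)),\qquad Y(t)=(\partial_\theta B)(t,H(t)).
$$
The process $X$ is multifractional Brownian motion [5, 12]. The pointwise Hölder exponent of a continuous function $f$ at $s$ is
$$
\alpha_f(s)=\sup\{\beta\ge0:\ f(s+h)-f(s)=O(|h|^\beta)\text{ as }h\to0\}.
$$
Replacing $O$ by $o$, as in [1], gives the same number. We write $\dim$ for Hausdorff dimension.

**Theorem** (Ayache [1, Theorem 2.5]). *There is an event $\Omega^*$ of probability one, not depending on $H$ or $J$, with the following property. Let $H:\mathbb R\to(0,1)$ be continuous, and let $J\subset(0,\infty)$ be a nonempty open interval such that*
$$
\alpha_H(s)<H(s)<2\alpha_H(s)\qquad\text{for all }s\in J.\tag{A}
$$

*(i) On $\Omega^*$, $\alpha_X(s)=\alpha_H(s)$ for every $s\in J$ with $Y(s)\neq0$.*

*(ii) On $\Omega^*$, $\alpha_X(s)=H(s)$ for every $s\in J$ with $Y(s)=0$.*

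*(iii) There is an event $\Omega^{**}\subset\Omega^*$ of probability one on which*
$$\dim\{s\in J:Y(s)\ne0\}=1.$$

*(iv) For every $\eta\in(0,1-\inf_JH)$ there is an event $D\subset\Omega^{**}$ of positive probability on which*
$$\dim\{s\in J:Y(s)=0\}\ge1-\eta-\inf_JH>0.$$

By (i), (ii) and (A), the sets in (iii) and (iv) are $\{s\in J:\alpha_X(s)=\alpha_H(s)\}$ and $\{s\in J:\alpha_X(s)=H(s)\}$. Ayache also assumes that $H$ is nowhere differentiable on $J$, which follows from (A).

## 2. Earlier proofs and what is new

Parts (i) and (ii) come from a Taylor expansion in $\theta$. That idea is Ayache's, and we keep it, together with his short argument for (iii). The work lies in two other places.

**The field $B$.** One needs smoothness in $\theta$, Hölder bounds, and the identity $\alpha_{B(\cdot,\theta)}(s)=\theta$ for all $(s,\theta)$ on a single event.

- Ayache [1], building on [2, 3], expands $B$ in Lemarié–Meyer wavelets. He uses their fractional primitives, a biorthogonal system, and upper and lower bounds on the random coefficients.
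- Balança [4] gave another proof, as part of a more general description of the regularity of $X$ for irregular $H$. He writes $B$ pathwise through fractional integrals and derivatives of $W$, and then uses 2-microlocal spaces and the Littlewood–Paley decomposition.

**The zero set of $Y$.** Ayache proves (iv) by constructing a measure on this set. Using Fourier inversion and local nondeterminism, he shows that a subsequence of approximating measures is almost surely Cauchy in an energy norm. He then invokes the completeness of the positive measures of finite energy, identifies the support of the limit, and applies the Paley–Zygmund inequality and Frostman's theorem. I know of no simpler proof of (iv) in the literature.

Recently Esser, Jaffard and Vedel [7] constructed Gaussian processes whose exponent differs from its deterministic value on a set that almost surely has dimension one. Their processes are lacunary wavelet series, so their result is distinct from the theorem above.

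**What is new** here is the proof. It derives both difficult steps from one bound on a one-dimensional Gaussian density (Lemma 2).

1. The bound $\alpha_{B(\cdot,\theta)}(s)\le\theta$ follows from a union bound over a grid in both $s$ and $\theta$. Together with a direct application of Kolmogorov's criterion, this replaces all the wavelet or 2-microlocal analysis.
2. Part (iv) follows from two applications of the Cauchy–Schwarz inequality to the sets $\{|Y|\le1/n\}$. The limit of random measures is replaced by the upper limit of a sequence of numbers in $[0,1]$.

The ingredients have classical sources. Smoothness in $\theta$ is well known [3, 10], and we include a proof. Lemma 2 is a form of the one-sided local nondeterminism in [1, Proposition 3.3]. Lemma 3 adapts the Dvoretzky–Erdős–Kakutani proof that Brownian motion is nowhere differentiable [6]. Moment estimates for Gaussian level sets are standard [8]. The covering inequality at the end is the one used to prove the energy method in [11, Theorem 4.27].

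We use Kolmogorov's criterion in the following form. It follows from [9, Theorem 3.23] by taking high Gaussian moments.

> If a centred Gaussian field $V$ on a compact rectangle satisfies $\|V(z)-V(z')\|_{L^2(\mathbb P)}\le C|z-z'|^\beta$ for some $\beta\in(0,1]$, then it has a version whose paths are Hölder continuous of every order less than $\beta$.

## 3. Three lemmas

For $j\ge0$, let $g_j(t,\theta)$ denote the function $x\mapsto\partial_\theta^jg(t,\theta,x)$. Explicitly,
$$
g_j(t,\theta)(x)=f_{j,\theta}(t-x)-f_{j,\theta}(-x),
$$
where $f_{j,\theta}(u)=u^{\theta-1/2}(\log u)^j$ for $u>0$ and $f_{j,\theta}(u)=0$ for $u\le0$.

**Lemma 1.** *The fields $B_j(t,\theta)=\int g_j(t,\theta)\,dW$ are well defined and have locally bounded variance. They have continuous versions on $\mathbb R\times(0,1)$ such that, on every path:*

*(a) $\partial_\theta B_j=B_{j+1}$;*

*(b) for every $(s,\theta)$ and every $\beta\in(0,\theta)$, $B_j$ is $\beta$-Hölder in a neighbourhood of $(s,\theta)$.*

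*Proof.* Fix a box $Q=[-M,M]\times[a,b]$ with $0<a<b<1$. Uniformly in $\theta\in[a,b]$,
$$
|f_{j,\theta}(u)|\le Cu^{a-1/2}|\log u|^j\quad(0<u\le3),\qquad |f_{j,\theta}'(u)|\le Cu^{b-3/2}(\log u)^j\quad(u\ge2).
$$
Both bounds are square integrable on their ranges. Using the first for $x\ge-2$, and the second with the mean value theorem for $x<-2$, we get $\sup_{\theta\in[a,b]}\|g_j(1,\theta)\|_2<\infty$ for each $j$.

For $h>0$ we have the scaling identity
$$
g(t+h,\theta,x)-g(t,\theta,x)=h^{\theta-1/2}\,g\Big(1,\theta,\frac{x-t}h\Big).
$$
Differentiating $j$ times in $\theta$ and taking $L^2$ norms gives
$$
\|g_j(t+h,\theta)-g_j(t,\theta)\|_2\le C\,h^\theta(1+|\log h|)^j.\tag{1}
$$
Since $g_j(0,\theta)=0$, each $\|g_j\|_2$ is bounded on $Q$. Also, pointwise in $x$,
$$
g_j(t,\theta')-g_j(t,\theta)=\int_\theta^{\theta'}g_{j+1}(t,u)\,du,\tag{2}
$$
so $\|g_j(t,\theta')-g_j(t,\theta)\|_2\le C|\theta'-\theta|$ on $Q$. Together with (1), this shows that $g_j:Q\to L^2(\mathbb R)$ is Hölder of every order less than $a$.

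By the Wiener isometry and Kolmogorov's criterion, $B_j$ has a version on $Q$ that is Hölder of every order less than $a$. Continuous versions agree almost surely on overlaps. Taking all boxes with rational $M,a,b$, we therefore obtain continuous versions on $\mathbb R\times(0,1)$ that almost surely satisfy (b).

The integrand in (2) is continuous as an $L^2$-valued function, so its Riemann sums converge in $L^2$. Applying the Wiener integral to these sums gives
$$
B_j(t,\theta')-B_j(t,\theta)=\int_\theta^{\theta'}B_{j+1}(t,u)\,du
$$
almost surely for fixed $t,\theta,\theta'$. By continuity, this holds almost surely for all $t,\theta,\theta'$ at once, which is (a). Finally, set all the $B_j$ equal to zero on the exceptional null event. ∎

From now on $B=B_0$, so $Y(t)=B_1(t,H(t))$. Let $\mathcal F_s$ be generated by the null events and the increments of $W$ on $(-\infty,s]$. For $t\ge0$, the variable $B_j(t,\theta)$ is $\mathcal F_t$-measurable.

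**Lemma 2.** *Let $j\ge0$, $\theta\in(0,1)$ and $0\le s<t\le s+1/e$. For every $\mathcal F_s$-measurable $U$ and every $\varepsilon>0$,*
$$
\mathbb P\big(|B_j(t,\theta)-U|\le\varepsilon\ \big|\ \mathcal F_s\big)\le2\varepsilon\,(t-s)^{-\theta}.
$$

*Proof.* Split the Wiener integral at $s$. Since $s\ge0$, the variable $B_j(t,\theta)-U$ is the sum of an $\mathcal F_s$-measurable variable and $\int_s^tf_{j,\theta}(t-x)\,dW(x)$. The latter is Gaussian and independent of $\mathcal F_s$. Its variance is
$$
\int_0^{t-s}u^{2\theta-1}(\log u)^{2j}\,du\ \ge\ \tfrac12(t-s)^{2\theta},
$$
because $|\log u|\ge1$ on this range. Its density is therefore at most $(t-s)^{-\theta}$. ∎

**Lemma 3.** *There is an event $\Omega^*$ of probability one on which $\alpha_{B(\cdot,\theta)}(s)=\theta$ for all $s>0$ and all $\theta\in(0,1)$.*

*Proof.* The inequality $\ge$ follows from Lemma 1(b).

For the reverse inequality, fix rationals $0<b<c<1$ and an integer $m>3/(c-b)$. For $n\ge3$, let $A_n$ be the event that there are integers $1\le k\le n^2$ and $1\le l\le bn$ with
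$$
\Big|B\Big(\frac{k+i}n,\frac ln\Big)-B\Big(\frac{k+i-1}n,\frac ln\Big)\Big|\le n^{-c}\qquad\text{for }i=1,\dots,m.
$$
For fixed $k$ and $l$, the $i$-th inequality defines an event in $\mathcal F_{(k+i)/n}$. By Lemma 2, its conditional probability given $\mathcal F_{(k+i-1)/n}$ is at most $2n^{b-c}$. Hence
$$
\mathbb P(A_n)\le n^3(2n^{b-c})^m\longrightarrow0,
$$
so almost surely $A_n$ fails for infinitely many $n$. Let $\Omega^*$ be the event that this happens for every rational pair $(b,c)$.

Suppose that a path has $\alpha_{B(\cdot,\theta)}(s)>\theta$ for some $s>0$ and $\theta\in(0,1)$. Choose $\theta<b<c<\beta<1$, with $b$ and $c$ rational, such that $B(s+h,\theta)-B(s,\theta)=O(|h|^\beta)$. Put $k=\lceil ns\rceil$ and $l=\lceil n\theta\rceil$, which lie in the allowed ranges for large $n$. Since $\partial_\theta B$ is locally bounded, for $0\le i\le m$ we have
$$
B\Big(\frac{k+i}n,\frac ln\Big)=B\Big(\frac{k+i}n,\theta\Big)+O(n^{-1})=B(s,\theta)+O(n^{-\beta}).
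$$
As $\beta>c$, the event $A_n$ holds for all large $n$. So the path is not in $\Omega^*$. ∎

## 4. Proof of the theorem

We take $\Omega^*$ from Lemma 3. It does not depend on $H$ or $J$.

### Parts (i) and (ii)

We use the rule
$$
\alpha_{\varphi}(s)<\alpha_{\psi}(s)\quad\Longrightarrow\quad\alpha_{\varphi+\psi}(s)=\alpha_{\varphi}(s).\tag{3}
$$
It holds because the exponent of a sum is at least the smaller of the two exponents, and $\varphi=(\varphi+\psi)-\psi$.

Fix a path in $\Omega^*$ and a point $s\in J$, and put $\theta=H(s)$. By (A), we can choose $\beta$ with $\theta/2<\beta<\alpha_H(s)<\theta$. Then $\delta=H(s+h)-H(s)$ is $O(|h|^\beta)$. By Lemma 1, $B_2$ is locally bounded and $B_1(s+h,\theta)=Y(s)+O(|h|^\beta)$. Taylor's formula in the second variable gives
$$
\begin{aligned}
X(s+h)&=B(s+h,\theta)+\delta B_1(s+h,\theta)+O(\delta^2)\\
&=B(s+h,\theta)+Y(s)\big(H(s+h)-H(s)\big)+O(|h|^{2\beta}).
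\end{aligned}
$$
Since $2\beta>\theta$, Lemma 3 and (3) show that the function $t\mapsto X(t)-Y(s)H(t)$ has exponent exactly $\theta$ at $s$.

If $Y(s)=0$, this is (ii). If $Y(s)\ne0$, then $t\mapsto Y(s)H(t)$ has exponent $\alpha_H(s)<\theta$ at $s$, and (3) gives (i).

### Part (iii)

Fix $s_0\in J$. By Lemma 2 with $t=s_0$, $U=0$ and $\varepsilon\to0$, the event $\Omega^{**}=\Omega^*\cap\{Y(s_0)\ne0\}$ has probability one. On this event the continuous function $Y$ is nonzero on an interval around $s_0$, and an interval has dimension one.

### Part (iv)

Put $\gamma=1-\eta-\inf_JH\in(0,1)$. Since $H$ is continuous, there is a compact interval $I\subset J$, with length in $(0,1/e]$, such that
$$
b:=\max_IH<\eta+\inf_JH=1-\gamma.
$$
Write $|\cdot|$ for Lebesgue measure, and define
$$
K_n=\{t\in I:|Y(t)|\le1/n\},\qquad \mathcal E_n=\iint_{K_n\times K_n}\frac{ds\,dt}{|t-s|^\gamma},\qquad R_n=\frac{|K_n|^2}{\mathcal E_n},
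$$
with $R_n=0$ if $|K_n|=0$. Here $\mathcal E_n<\infty$ because $\gamma<1$, and $0\le R_n\le1$ because $|I|\le1$. Let $R=\limsup_nR_n$ and
$$
D=\Omega^{**}\cap\{R>0\}.
$$

**Step 1: $\mathbb P(D)>0$.** The variables $Y(t)$, $t\in I$, are centred Gaussian with bounded variance. So there is $c>0$ such that $\mathbb P(t\in K_n)\ge c/n$ for all $t\in I$ and $n\ge1$.

Put $r=\min(\min I,1/e)$, and let $s<t$ be in $I$. Apply Lemma 2 to $Y(t)$ given $\mathcal F_s$, and then to $Y(s)$ given $\mathcal F_{s-r}$. This gives
$$
\mathbb P(s\in K_n,\ t\in K_n)\le4n^{-2}\,r^{-b}(t-s)^{-b}.
$$
Integrate these two estimates. Since $\gamma+b<1$, there are constants $c_1,C_1\in(0,\infty)$, independent of $n$, with
$$
\mathbb E|K_n|\ge c_1/n,\qquad\mathbb E\,\mathcal E_n\le C_1/n^2.
$$
As $|K_n|=\sqrt{R_n\mathcal E_n}$, the Cauchy–Schwarz inequality gives
$$
(\mathbb E|K_n|)^2\le\mathbb ER_n\cdot\mathbb E\,\mathcal E_n,
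$$
so $\mathbb ER_n\ge c_1^2/C_1$. Fatou's lemma applied to $1-R_n$ yields $\mathbb ER\ge c_1^2/C_1>0$. Hence $\mathbb P(D)>0$.

**Step 2: on $D$, the zero set has dimension at least $\gamma$.** Fix a path in $D$, and let
$$
Z=\{t\in I:Y(t)=0\}=\bigcap_nK_n.
$$
Let $(U_i)$ be any countable cover of $Z$ by nonempty bounded open intervals. The compact sets $K_n\setminus\bigcup_iU_i$ decrease and have empty intersection. Therefore $K_n\subset\bigcup_iU_i$ for all large $n$.

For such $n$, partition $K_n$ into Borel sets $S_i\subset U_i$. The sets $S_i\times S_i$ are disjoint, and $|t-s|\le|U_i|$ on the $i$-th one. By the Cauchy–Schwarz inequality,
$$
|K_n|^2=\Big(\sum_i|S_i|\Big)^2\le\Big(\sum_i|U_i|^\gamma\Big)\Big(\sum_i\frac{|S_i|^2}{|U_i|^\gamma}\Big)\le\Big(\sum_i|U_i|^\gamma\Big)\,\mathcal E_n.
$$
Thus $\sum_i|U_i|^\gamma\ge R_n$ for all large $n$, and so $\sum_i|U_i|^\gamma\ge R$.

The cover was arbitrary, so the $\gamma$-dimensional Hausdorff measure of $Z$ is at least $R>0$. Hence
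$$
\dim\{s\in J:Y(s)=0\}\ge\dim Z\ge\gamma=1-\eta-\inf_JH.
$$
This proves (iv) and completes the proof of the theorem. ∎
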